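\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{How large can the decay $h\to e\mu$ be without fine tuning?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The limit on $\mu\to e\gamma$ is usually taken to imply that the Branching
Ratio (B.R.) of the Lepton Flavour Violating (LFV) decay $h\to e\mu$ is below
$10^{-9}$, unless amplitudes are tuned to cancel or another scalar is almost
degenerate with the Higgs boson. We test this statement in models with any
number of scalar doublets and singlets, when all mass-insertion diagrams have
the same sign. If the new scalars lie above a mass $m_*>m_h$, we prove that the
on-shell LFV coupling is bounded by its zero-momentum value raised to the power
$\sqrt{1-m_h^2/m_*^2}$, and that this exponent is optimal. With the standard
two-loop amplitude for $\mu\to e\gamma$, a B.R. of $10^{-5}$ then requires a
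new neutral scalar below about 230 GeV. For $m_*<m_h$ there is no such bound.
In a Two-Higgs doublet model with a chain of $n$ singlets, the decay
$h\to e\mu$ is unsuppressed, while softly broken symmetries make all
low-energy $\mu\to e$ amplitudes exponentially small in $n$, at each order of
perturbation theory. Six singlets, none within 5 GeV of the Higgs boson, give
a B.R. of $2\times10^{-5}$, with $\mu\to e\gamma$ about four orders of
magnitude below its present limit.
\end{abstract}

\section{Introduction.}

The Standard Model (SM) conserves each of the three lepton flavours, but
neutrino oscillations \cite{SK} show that nature does not. The decays
$h\to l_i^+l_j^-$ test whether the scalar sector takes part in this breaking.
Diaz-Cruz and Toscano \cite{DT} studied them with an effective lagrangian and
in the general Two-Higgs doublet model (THDM-III). They found that the tau
modes could have a B.R. of order $10^{-1}$, and that $h\to e\mu$ was held to
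about $10^{-9}$ for the operators to which muon data applied. Larger $e\mu$
rates remained possible when the Yukawa-type or loop-induced operators
dominated, and in the THDM-III.

The LHC has since pushed the tau modes down to about $10^{-3}$ \cite{LHCtau},
and CMS finds $B.R.(h\to e\mu)<4.4\times10^{-5}$ \cite{CMS}. The indirect limit
on the $e\mu$ mode is much stronger, because an LFV Yukawa coupling induces
$\mu\to e\gamma$ through two-loop graphs with a top quark or a $W$
\cite{BZ,CHK,BEI,HKZ}. Ref.~\cite{HKZ} bounds the coupling by
$3.6\times10^{-6}$ for $B.R.(\mu\to e\gamma)<2.4\times10^{-12}$. Rescaled to
the MEG~II limit of $1.5\times10^{-13}$ \cite{MEG}, this gives
\begin{equation}
\label{lore}
B.R.(h\to e\mu)\lesssim 10^{-9},
\end{equation}
far beyond the reach of the LHC or the FCC-ee \cite{FCC}. Bounds of this type
can be relaxed by arranging cancellations between different contributions
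\cite{tuned}. The THDM-III also has a blind spot where the second neutral
scalar becomes degenerate with $h$ \cite{PJSU}.

In this paper we ask what replaces (\ref{lore}) when there is neither a
cancellation nor a degeneracy, but the number of scalars is arbitrary. The
Higgs decay measures an LFV form factor at $s=m_h^2$, whereas muon experiments
measure it at $s\le0$. We first compare the two regions in a model-independent
way, and then turn to the THDM-III and its extension by singlets.

Our main result is that the answer changes sharply when the mass $m_*$ of the
lightest new field crosses $m_h$. Above this threshold, the linear relation
behind (\ref{lore}) becomes a power law, eq.~(\ref{main}), whose exponent we
determine exactly. Below it no power law holds, and we give a renormalizable
model that exceeds (\ref{lore}) by four orders of magnitude.

The model borrows from earlier work. Suppressing flavour violation by
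transmitting it over a distance is an idea of Arkani-Hamed and Dimopoulos
\cite{AD}, who also noted that Higgs decays can emit the messenger itself.
Chains of scalars are familiar from the clockwork mechanism \cite{clock}. The
fact that on-shell LFV can survive where rare decays are suppressed is known
for almost degenerate sleptons \cite{ACFH}. To our knowledge, the general
bound is new, and so is the use of a chain that transmits flavour violation at
$s=m_h^2$ but not at spacelike momenta.

\section{Model-independent bounds.}

Consider the SM with any number of additional Higgs doublets and neutral
singlets, and neglect neutrino masses. Let $h_0$ be the field along the
electroweak vacuum expectation value $v=246$ GeV. Its Yukawa couplings are
flavour diagonal. For the other real neutral fields $\phi_1,\dots,\phi_N$ we
write
\begin{equation}
\label{lag}
-{\cal L}=\tfrac12m_0^2h_0^2-h_0\,a^T\phi+\tfrac12\phi^T{\cal M}^2\phi
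+\left[(y^T\phi)\,\bar e_L\mu_R+h.c.\right].
\end{equation}
The off-diagonal entries of ${\cal M}^2$ will be called $-t_{ij}$, and its
eigenvalues $M_k^2\ge m_*^2$. We keep one chirality. The coupling to
$\bar\mu_Le_R$ does not interfere with it for $m_e=0$, and obeys the same
bounds.

With $K={\cal M}^2-s$, define
\begin{equation}
Y(s)=y^TK^{-1}a,\qquad A(s)=a^TK^{-1}a,\qquad B(s)=y^\dagger K^{-1}y .
\end{equation}
Let the mass eigenstates have masses $m_k$, components $\kappa_k$ along $h_0$,
and LFV couplings $\rho_k$. Orthogonality gives $\sum_k\kappa_k\rho_k=0$, and
block inversion of the full mass matrix gives
\begin{equation}
\label{G}
{\cal G}(s)\equiv\sum_k\frac{\kappa_k\rho_k}{m_k^2-s}
=Y(s)\sum_k\frac{\kappa_k^2}{m_k^2-s}.
\end{equation}
The residue at $m_h=125$ GeV shows that the Higgs boson has the LFV coupling
$\kappa Y_h$, where $\kappa\equiv\kappa_h$ and $Y_h\equiv Y(m_h^2)$. If its
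ordinary widths scale as $\kappa^2$, the sum over both charge assignments is
\begin{equation}
\label{BRh}
B.R.(h\to e\mu)=\frac{m_h|Y_h|^2}{8\pi\Gamma_{SM}}=1213\,|Y_h|^2,
\qquad \Gamma_{SM}=4.1\ {\rm MeV}.
\end{equation}

Fields that do not mix with $h_0$, directly or indirectly, can be dropped. We
call the model \emph{cancellation-free} if, in some orthonormal basis of the
remaining fields,
\begin{equation}
\label{free}
a_i\ge0,\qquad y_i\ge0,\qquad t_{ij}\ge0 .
\end{equation}
All mass-insertion diagrams for $Y(s)$ at $s\le0$ then have the same sign.

\bigskip
{\bf a) A bound for any number of scalars.}
Let the model be cancellation-free with $m_*>m_h$, and let $Y_*$ be any number
with $Y_*^2\ge A(0)B(0)$. We shall prove that, for every $N$ and every
$Q^2\ge0$,
\begin{equation}
\label{main}
\frac{Y_h}{Y_*}\le\frac1{\nu^2}\left[\frac{Y(-Q^2)}{Y_*}\right]^{\nu},
\qquad \nu=\sqrt{\frac{m_*^2-m_h^2}{m_*^2+Q^2}} .
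\end{equation}
The scale $Y_*$ involves only flavour-conserving quantities. Positivity of the
full mass matrix gives $A(0)<m_0^2$, and $B(0)\le|y|^2/m_*^2$ is the
coefficient of the operator $(\bar e_L\mu_R)(\bar\mu_Re_L)$. Hence we may take
$Y_*=1$ whenever $|y|\le m_*/m_0$.

For the proof, let $-Q^2\le s\le m_h^2$ and $u=m_*^2-s>0$, so that $K\ge u$ as
a quadratic form. For a large constant $c_0$ the matrix $c_0-K$ has
non-negative entries. Therefore so does
$K^{-1}=\int_0^\infty d\tau\,e^{-c_0\tau}e^{(c_0-K)\tau}$. By continuity we
may assume $a_i,y_i>0$. The vectors $p=K^{-1}a$ and $q=K^{-1}y$ then have
positive entries, and
\begin{equation}
Y=a^Tq=y^Tp,\qquad A=a^Tp,\qquad B=y^Tq,\qquad Y'\equiv\frac{dY}{ds}=p^Tq .
\end{equation}
We estimate from both sides the quantity
\begin{equation}
\Sigma=\sum_{i<j}J_{ij}\ln\frac{p_iq_j}{p_jq_i},\qquad
J_{ij}=t_{ij}(p_iq_j-p_jq_i).
\end{equation}

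The equations $Kp=a$ and $Kq=y$ imply $\sum_jJ_{ij}=a_iq_i-y_ip_i$. Since $J$
is antisymmetric,
\begin{equation}
\label{upper}
\Sigma=\sum_ia_iq_i\ln\frac{p_i}{q_i}+\sum_iy_ip_i\ln\frac{q_i}{p_i}
\le Y\ln\frac AY+Y\ln\frac BY .
\end{equation}
The last step is Jensen's inequality for the normalized weights $a_iq_i/Y$ and
$y_ip_i/Y$.

For the other side we use
$(x_1-x_2)\ln(x_1/x_2)\ge4(\sqrt{x_1}-\sqrt{x_2})^2$, which is the
Cauchy--Schwarz inequality for $\int_{x_2}^{x_1}dx/\sqrt x$. With
$\psi_i=\sqrt{p_iq_i}$, it gives
\begin{align}
\label{lower}
\Sigma&\ge4\sum_{i<j}t_{ij}\,(p_iq_j+p_jq_i-2\psi_i\psi_j)\nonumber\\
&=4\,(\psi^TK\psi-p^TKq)\ \ge\ 4\,(uY'-Y).
\end{align}
The diagonal entries of $K$ cancel in the equality. The last step uses
$\psi^T\psi=Y'$ and $p^TKq=Y$.

Now $uA(s)$ is a combination, with non-negative coefficients, of the
non-increasing functions $(m_*^2-s)/(M_k^2-s)$. The same holds for $uB(s)$.
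With $u_0=m_*^2+Q^2$ we therefore have
$u^2AB\le u_0^2A(-Q^2)B(-Q^2)\le u_0^2Y_*^2$. Put
\begin{equation}
F(u)=\ln\frac{u_0Y_*}{u\,Y(m_*^2-u)} .
\end{equation}
Eqs.~(\ref{upper}) and (\ref{lower}) yield
\begin{equation}
u\frac{dF}{du}=\frac{uY'}{Y}-1\le\frac14\ln\frac{AB}{Y^2}\le\frac F2 .
\end{equation}
Thus $F/\sqrt u$ does not increase with $u$, and $F(\nu^2u_0)\ge\nu F(u_0)$.
This is eq.~(\ref{main}).\footnote{The sum $\Sigma$ has the form of the
entropy production of a Markov chain \cite{Schn}. Square-root decay rates are
familiar from bounds on propagators in terms of a distance \cite{CT}.
Eq.~(\ref{main}) needs no notion of distance and no bound on the $t_{ij}$.}

\bigskip
{\bf b) The exponent is optimal.}
Take a uniform chain of $n$ fields, with diagonal entries $M_S^2$ and with
$t_{j,j+1}=t>0$. Cramer's rule gives its propagator,
\begin{equation}
\label{chain}
G_{jk}(s)=\frac{U_{j-1}(\xi)\,U_{n-k}(\xi)}{t\,U_n(\xi)}\quad(j\le k),
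\qquad \xi=\frac{M_S^2-s}{2t},
\end{equation}
where $U_n(\cosh\omega)=\sinh[(n+1)\omega]/\sinh\omega$ are the Chebyshev
polynomials. Attach $a$ to the first site and $y$ to the last, and set
$M_S^2=m_*^2+2t$. As $n\to\infty$, $A(0)$ and $B(0)$ have finite non-zero
limits, while for $s<m_*^2$
\begin{equation}
\ln Y(s)=-n\,\omega(s)+O(1),\qquad
\omega(s)=2\,{\rm arsinh}\sqrt{\frac{m_*^2-s}{4t}} .
\end{equation}
The ratio $\omega(m_h^2)/\omega(-Q^2)$ tends to $\nu$ as $t\to\infty$. Hence
(\ref{main}) fails with any larger exponent, even if $1/\nu^2$ is replaced by
an arbitrary constant independent of $N$.

\bigskip
{\bf c) Consequences of the limit on $\mu\to e\gamma$.}
The dominant contributions come from two-loop graphs with an exchanged photon
and a $W$ or top loop \cite{CHK,HKZ,PJSU}. They give
\begin{equation}
\label{BRmu}
B.R.(\mu\to e\gamma)=\frac{3\alpha^3v^2}{8\pi^3m_\mu^2}|{\cal A}|^2
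=0.0255\,|{\cal A}|^2,
\end{equation}
\begin{equation}
\label{amp}
{\cal A}=\sum_k\kappa_k\rho_k\left[3f(z_W)+\frac{23}4g(z_W)
+\frac34\hat h(z_W)+\frac{f(z_W)-g(z_W)}{2z_W}-\frac83f(z_t)\right].
\end{equation}
Here $z_i=m_i^2/m_k^2$, $\hat h=z^2\,d(g/z)/dz$, and
\begin{equation}
\{f,g\}(z)=\frac z2\int_0^1dx\,\frac{\{c,1\}}{x(1-x)-z}\ln\frac{x(1-x)}z,
\qquad c=1-2x(1-x).
\end{equation}
The MEG~II limit reads $|{\cal A}|<2.43\times10^{-6}$.

We rewrite (\ref{amp}) with
$\ln(x_1/x_2)/(x_1-x_2)=\int_0^\infty dQ^2/[(Q^2+x_1)(Q^2+x_2)]$. The
$\hat h$ term needs one integration by parts. In the fourth term,
$\sum_k\kappa_k\rho_k=0$ allows us to replace the explicit factor $m_k^2$ by
$-Q^2$. With $X_i=x(1-x)Q^2/m_i^2$, the result is
\begin{align}
\label{w}
{\cal A}&=\int_0^\infty dQ^2\,w(Q^2)\,{\cal G}(-Q^2),\nonumber\\
w&=\frac12\int_0^1dx\left[1+\frac{3c+19/4}{1+X_W}-\frac{3/4}{(1+X_W)^2}
-\frac{8c/3}{1+X_t}\right].
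\end{align}
Although the $W$ and top loops have opposite signs, the weight is positive:
\begin{equation}
\label{wb}
\tfrac52\,e^{-\eta Q^2/m_h^2}\le w(Q^2)<4,\qquad\eta=0.54 .
\end{equation}
The upper bound follows by dropping the negative terms. For the lower bound,
write $X=X_W$ and use $m_t^2<5m_W^2$. The bracket in (\ref{w}) is then at least
\begin{equation}
1+\frac{3c+4}{1+X}-\frac{40c}{3(5+X)}\ \ge\ \frac5{1+4X/3}.
\end{equation}
This last inequality is linear in $c$, so it is enough to check $c=0$ and
$c=1$. The first case is immediate. The second reduces to
$X(12X^2-40X+47)+15\ge0$, and the quadratic has no real root. Jensen's
inequality in $x$ gives $w\ge\frac52(1+2Q^2/9m_W^2)^{-1}$, which implies
(\ref{wb}) because $2m_h^2/9m_W^2<\eta$.

Next we solve (\ref{main}) for $Y(-Q^2)$. Put
$\sigma=(Q^2+m_h^2)/(m_*^2-m_h^2)$, so that $1/\nu=\sqrt{1+\sigma}$, and take
$Y_*$ large enough that $L=\ln(Y_*/Y_h)\ge0$. From
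$\sqrt{1+\sigma}\le1+\sigma/2$ and $\sqrt{1+\sigma}\,\ln(1+\sigma)\le\sigma$ we
obtain
\begin{equation}
Y(-Q^2)\ge Y_h\,e^{-(1+L/2)\sigma}.
\end{equation}
Eq.~(\ref{G}) gives ${\cal G}(-Q^2)\ge\kappa^2Y(-Q^2)/(Q^2+m_h^2)$. Therefore
\begin{equation}
\label{E1}
{\cal A}\ge\tfrac52\,e^\eta\kappa^2\,Y_h\,E_1(\chi),\qquad
\chi=\eta+\frac{(1+L/2)\,m_h^2}{m_*^2-m_h^2},
\end{equation}
where $E_1(\chi)=\int_\chi^\infty dx\,e^{-x}/x$. The right-hand side increases
with $Y_h$ and with $m_*$.

For $\kappa^2\ge0.9$, MEG~II thus requires $Y_hE_1(\chi)<6.3\times10^{-7}$.
Table~1 lists the resulting limits for $Y_*=1$. For $m_*\to\infty$ we recover
(\ref{lore}) within a factor of about two.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$m_*$ (GeV) & $Y_h<$ & $\chi$ & $E_1(\chi)$ & $B.R.(h\to e\mu)<$\\ \hline
$\infty$ & $1.3\times10^{-6}$ & 0.540 & 0.514 & $2.1\times10^{-9}$\\
1000 & $1.6\times10^{-6}$ & 0.662 & 0.402 & $3.2\times10^{-9}$\\
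500 & $3.1\times10^{-6}$ & 1.03 & 0.209 & $1.2\times10^{-8}$\\
300 & $1.2\times10^{-5}$ & 1.94 & 0.0531 & $1.8\times10^{-7}$\\
250 & $3.0\times10^{-5}$ & 2.61 & 0.0216 & $1.1\times10^{-6}$\\
220 & $7.2\times10^{-5}$ & 3.29 & 0.0090 & $6.3\times10^{-6}$\\ \hline
\end{tabular}
\end{center}
\caption{Limits for cancellation-free models with any number of scalars. The
third and fourth columns are evaluated at the quoted value of $Y_h$.}
\end{table}

To express the limit through physical masses, suppose that all the new
eigenstates are heavier than some $m'>m_h$. A unit vector orthogonal to $h_0$
has squared overlap at most $1-\kappa^2$ with $h$. We may therefore take
$m_*^2=\kappa^2m'^2+(1-\kappa^2)m_h^2$, and $m'=230$ GeV gives $m_*>220$ GeV.
Under the above assumptions, \emph{a B.R. of $10^{-5}$ requires a new neutral
scalar lighter than 230 GeV}.

\bigskip
{\bf d) A bound for a given spectrum.}
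A second inequality shows which structure gives the largest rate. It holds for
arbitrary signs and phases, and needs only $m_*^2>m_h^2/2$. Expanding the
cofactors in Cramer's rule gives
\begin{equation}
Y(s)=\sum_PY_P(s),\qquad
Y_P(s)=y_j\,t_P\,a_i\,\frac{\det K_{\setminus P}}{\det K}.
\end{equation}
The sum runs over self-avoiding paths $P$ from any site $i$ to any site $j$,
including paths with a single site. The factor $t_P$ is the product of the
links along $P$, and $K_{\setminus P}$ is $K$ with the sites of $P$ removed.

Every eigenvalue $\tilde M^2$ of a principal submatrix of ${\cal M}^2$ is at
least $m_*^2$, so $|1-m_h^2/\tilde M^2|<1$. Hence $|\det K_{\setminus P}|$ is
no larger at $s=m_h^2$ than at $s=0$, and
\begin{equation}
\label{prod}
|Y_h|\le\Delta\,|Y(0)|\prod_{k=1}^N\frac{M_k^2}{|M_k^2-m_h^2|},\qquad
\Delta=\frac{\sum_P|Y_P(0)|}{|\sum_PY_P(0)|}.
\end{equation}
The factor $\Delta$ measures the cancellation at low energy, and equals 1 when
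(\ref{free}) holds. Equality in (\ref{prod}) requires that every contributing
path visit all the fields. It is reached by any chain with $a$ and $y$ at
opposite ends.

\section{Results for specific models.}

We now apply these results to the THDM-III, and then to an extension of it
that saturates (\ref{prod}).

\bigskip
{\bf a) The THDM-III.}
With a CP-conserving potential only one field mixes with $h_0$, and
$Y_h=Y(0)M_1^2/(M_1^2-m_h^2)$. This is the blind spot of Ref.~\cite{PJSU}. An
enhancement of $10^4$ would need a mass splitting of about 6 MeV, comparable
with the Higgs width. Eq.~(\ref{prod}) suggests using several moderate factors
instead. Any scalar of a chain with mass between 109 and 153 GeV supplies a
factor of at least 3.

\bigskip
{\bf b) The THDM-III with a chain of singlets.}
Let $H$ be the SM doublet. We add a doublet $\Phi$, whose only Yukawa term is
$-y\bar L_e\Phi\mu_R+h.c.$, and $n\ge3$ complex singlets $S_j$. From now on
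$y$ denotes this single coupling. With $R=H^\dagger H-v^2/2$, the potential is
\begin{align}
\label{V}
V={}&\lambda R^2-\frac bv\,R\,(S_1+S_1^*)
+M_S^2\sum_{j=1}^n|S_j|^2-t\sum_{j=1}^{n-1}(S_j^*S_{j+1}+h.c.)\nonumber\\
&+M_\Phi^2\,\Big|\Phi-\frac{\sqrt2\,\epsilon}{v}S_nH\Big|^2+V_4 .
\end{align}
All parameters are positive and $M_\Phi>m_h$. The term $V_4\ge0$ collects
quartics such as $|S_j|^4$ and $|\Phi|^4$, which are invariant under a
separate rephasing of each field.

The first two terms of $V$ add up to at least $-2b^2|S_1|^2/m_0^2$, where
$m_0^2=2\lambda v^2$. Thus, for $M_S^2-2t>2b^2/m_0^2$, the global minimum is at
$R=0$, $S_j=0$, $\Phi=0$. If $\Phi$ and the $S_j$ are given two units of
$L_e-L_\mu$, lepton flavour is broken only by the soft coupling $b$.

The CP-even fields form the chain $h_0,S_1,\dots,S_n,\Phi^0$, which satisfies
(\ref{free}). Expanding $\det K$ along its last row, we find
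\begin{equation}
\label{Ymodel}
Y(s)=\frac{y\,\epsilon\,b}
{(1-s/M_\Phi^2)\,t\,U_n(\xi)-\epsilon^2s\,U_{n-1}(\xi)},
\end{equation}
with $\xi$ as in (\ref{chain}).

Suppose that the Higgs mass lies anywhere inside the band of the chain, so
that $m_h^2=M_S^2-2t\cos\theta$ with $0<\theta<\pi$. Define $\omega_0>0$ by
$\cosh\omega_0=M_S^2/2t$. Since $|U_n(\cos\theta)|\le1/\sin\theta$ and
$U_n(\cosh\omega)\ge e^{n\omega}$, we have for every $n$ and every $Q^2\ge0$
\begin{equation}
\label{filter}
|Y_h|\ge\frac{y\,\epsilon\,b\,\sin\theta}{t+\epsilon^2m_h^2},\qquad
0<Y(-Q^2)\le\frac{y\,\epsilon\,b}{t}\,e^{-n\omega_0}.
\end{equation}
The first bound does not depend on $n$, and $A(0)B(0)$ stays bounded as $n$
grows. So no inequality like (\ref{main}), with any positive exponent, can
hold for $m_*<m_h$.

Nothing in (\ref{filter}) requires a singlet to be especially close to $m_h$.
We chose equal masses and links only to have closed formulae. For an uneven
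chain, $|Y_h/Y(0)|$ is still the product in (\ref{prod}). In the mass basis,
the smallness of ${\cal G}(-Q^2)$ appears as a repeated GIM cancellation,
which is enforced by the symmetries discussed next.

\bigskip
{\bf c) Radiative corrections.}
We must check that loops cannot bypass the chain. The separate phases of the
$S_j$ are broken only by soft couplings. These are the links, of mass
dimension two, and the couplings of $S_1H^\dagger H$ and $S_n\Phi^\dagger H$,
of dimension one. Treat them as spurions, in the $\overline{\rm MS}$ scheme.

An operator $S_j^*S_k$ with $|j-k|\ge2$ needs spurions of total dimension at
least four. The operators $S_jH^\dagger H$ with $j\ge2$, $S_j\Phi^\dagger H$
with $j<n$, and $\Phi^\dagger H$ need total dimension at least three. None of
them requires a counterterm, and neither does any dimension-four operator that
breaks a singlet phase. The only new symmetry-breaking counterterms are a
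tadpole for $S_2$ and soft terms that break the phase of $S_1$ alone. We allow
all of these, and all invariant couplings, with sizes bounded independently of
$n$.

Then, for any $0<\beta<\omega_0$ and at any fixed order in the couplings,
every low-energy Wilson coefficient that changes $L_e-L_\mu$ satisfies
\begin{equation}
\label{all}
|C_{\mu\to e}|\le C_0\,n^r\,e^{-\beta n},
\end{equation}
where $C_0$ and $r$ do not depend on $n$. To show this, we use (\ref{chain})
as the singlet propagator and treat all other singlet terms as vertices.

\begin{enumerate}
\item For $2\le j<n$, consider the charge $L_e-L_\mu$ assigned to the leptons,
$\Phi$ and $S_{j+1},\dots,S_n$ only. Every vertex conserves it. A graph for
$\mu\to e$ must therefore contain a singlet line with one end at a site
$\le j$ and the other at a site $>j$. Summing over $j$, the end points
$j_l,k_l$ of its singlet lines obey $\sum_l|j_l-k_l|\ge n-2$.

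\item Let $I(s_1,s_2,\dots)$ be the renormalized graph in which singlet line
$l$ is replaced by an ordinary propagator of squared mass $s_l$. After the
expansion in light masses and external momenta, $I$ is a Euclidean vacuum
integral. Its Feynman-parameter form depends on the squared masses only
through a linear combination with non-negative coefficients. Hence $I$ is
analytic for ${\rm Re}\,s_l>0$. It does not depend on $n$.

\item By the spectral decomposition of $G$ and Cauchy's formula, the actual
graph equals $\prod_l\big[-\oint\frac{ds_l}{2\pi i}\,G_{j_lk_l}(s_l)\big]\,I$.
We take as contour the ellipse $s=M_S^2-2t\cosh(\beta+i\varphi)$. It encloses
the band, and it lies in ${\rm Re}\,s>0$ because $\beta<\omega_0$. On it $I$
is bounded. Using $\sinh m\beta\le|\sinh m(\beta+i\varphi)|\le e^{m\beta}$ in
(\ref{chain}), we also have
\begin{equation}
|G_{jk}(s)|\le\frac{2\,e^{-\beta|j-k|}}{t\,(1-e^{-2\beta})\sinh\beta}.
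\end{equation}
\end{enumerate}
Each graph is thus $O(e^{-\beta n})$. At fixed order the number of graphs,
counted with their site labels, grows only as a power of $n$. This proves
(\ref{all}). The result covers $\mu\to e\gamma$, $\mu\to eee$ and conversion
in nuclei, as well as the off-diagonal lepton mass.

\bigskip
{\bf d) A numerical example.}
We take
\begin{gather}
n=6,\qquad M_S=m_h,\qquad t=m_h^2/5,\qquad b=8\ {\rm GeV}^2,\nonumber\\
y=0.5,\qquad\epsilon=0.1,\qquad M_\Phi=1.5\ {\rm TeV}.
\end{gather}
The choice $M_S=m_h$ is not a resonance: it puts the Higgs boson midway
between two levels. Up to $O(\epsilon^2)$, the singlet masses are given by
$M_k^2=M_S^2-2t\cos(k\pi/7)$, that is
\begin{equation}
100,\quad108,\quad119,\quad130,\quad140,\quad146\ \ {\rm GeV}.
\end{equation}
With $U_6(0)=-1$, $U_5(0)=0$ and $U_6(5/2)=12649$, eqs.~(\ref{Ymodel}) and
(\ref{BRh}) give
\begin{equation}
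|Y_h|=1.29\times10^{-4},\qquad Y(0)=1.01\times10^{-8},\qquad
B.R.(h\to e\mu)=2.0\times10^{-5}.
\end{equation}

The full CP-even mass matrix is tridiagonal, so
${\cal G}(-Q^2)={\cal G}(0)\prod_km_k^2/(m_k^2+Q^2)$, with
${\cal G}(0)\simeq Y(0)/m_h^2$. Seven of its eight eigenstates are lighter
than $m_+=146$ GeV. Eqs.~(\ref{w}) and (\ref{wb}) then give
\begin{equation}
{\cal A}<4\,{\cal G}(0)\int_0^\infty\frac{dQ^2}{(1+Q^2/m_+^2)^7}
=\frac23\,m_+^2\,{\cal G}(0)<10^{-8}.
\end{equation}
This corresponds to $B.R.(\mu\to e\gamma)<3\times10^{-18}$. The remaining
effects are as follows.

\begin{itemize}
\item We have not evaluated the subleading graphs omitted from (\ref{amp}),
which are known for the THDM \cite{ABH}. They obey (\ref{all}), and would have
to exceed our bound on ${\cal A}$ by a factor of 240 to reach the MEG~II
limit. Two more singlets reduce $Y(0)$ by a further factor of 23 and leave
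$|Y_h|$ unchanged.

\item Tree-level scalar exchange in $\mu\to eee$ and in nuclear conversion is
that of a point-like Higgs coupling $Y(0)$. This is three orders of magnitude
below the respective limits, $3.1\times10^{-5}$ and $1.2\times10^{-5}$
\cite{HKZ}. Muonium oscillation requires crossing the chain twice.

\item The absence of a tadpole in (\ref{V}) is not a tuning. A term
$-\zeta(S_1+S_1^*)$ induces an off-diagonal lepton mass $\zeta Y(0)/b$. For
the generic size $\zeta=bv$, the left-handed leptons rotate by an angle
$\delta=2.4\times10^{-5}$. The one-loop formula of Ref.~\cite{ABH} then adds
$(4\pi vm_\mu/\alpha)\,\delta\,B(0)/24\simeq10^{-8}$ to $|{\cal A}|$, with
$B(0)$ as given below. The B.R. of $\mu\to e\gamma$ stays at or below the
level of $10^{-17}$.

\item The four-lepton coefficient is
$B(0)=y^2/M_\Phi^2+y^2\epsilon^2G_{66}(0)=2.8\times10^{-7}$ GeV$^{-2}$. It
corresponds to a left-right contact scale $\sqrt{8\pi/B(0)}=9.5$ TeV in
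$e^+e^-\to\mu^+\mu^-$, where the LEP limits reach about 9 TeV \cite{LEP}. At
LEP momentum transfers the singlet part is smaller than this contact estimate.

\item The CP-even singlets mix with $h_0$ by
$\kappa_k^2\simeq(b/t)^2\tan^2(k\pi/7)/7$. These numbers add up to
$4\times10^{-5}$, so the tree-level Higgs couplings are those of the SM to
this accuracy. The singlets decay mostly to $e\mu$. The two nearest to $m_h$
have $\kappa_k^2\simeq2\times10^{-5}$, and each gives less than half of the
signal that CMS excludes at 125 GeV \cite{CMS}. The others are at least ten
times weaker. Electroweak pair production of singlets is suppressed by
$\epsilon^4$. These are comparisons of rates, and we have not performed a
detector-level analysis.
\end{itemize}

\section{Discussion and conclusions.}

We have determined how far muon data restrict $h\to e\mu$ in doublet and
singlet models without cancellations among mass insertions. For $m_*>m_h$ the
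answer is the power law (\ref{main}). Its optimal exponent at zero momentum,
$\sqrt{1-m_h^2/m_*^2}$, tends to one in the effective lagrangian limit and
vanishes at $m_*=m_h$. Below this threshold, a chain of singlets keeps the
Higgs decay unsuppressed and makes the muon amplitudes exponentially small.

The inequalities (\ref{main}), (\ref{prod}) and (\ref{filter}) are exact at
tree level, and (\ref{all}) holds order by order in perturbation theory. The
numbers in Table~1 rely in addition on the standard approximation
(\ref{amp}). They assume that graphs with independent couplings, such as
charged-scalar loops, are not tuned against it. Our model needs the Higgs mass
to lie inside the singlet band, which in the example runs from 97 to 148 GeV.
It does not explain why the singlets are at the weak scale.

The example has $B.R.(h\to e\mu)=2\times10^{-5}$, about half of the CMS limit.
With a Higgs production cross-section of about 55 pb, an integrated luminosity
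of 3 ab$^{-1}$ would give some 3300 such decays before cuts. They would be
accompanied by two further narrow $e\mu$ peaks of similar size. A null result
in the coming muon experiments would therefore not make the direct search
redundant. A signal at the LHC, in the class of models considered here, would
point to a new neutral scalar below about 230 GeV. This is a reason to extend
the CMS search for $e\mu$ resonances beyond its present range of 110--160 GeV.

\begin{thebibliography}{99}
\bibitem{SK} Super-Kamiokande Collaboration, Phys. Rev. Lett. 81 (1998) 1562.
\bibitem{DT} J.L. Diaz-Cruz and J.J. Toscano, Phys. Rev. D62 (2000) 116005,
hep-ph/9910233.
\bibitem{LHCtau} CMS Collaboration, Phys. Rev. D104 (2021) 032013;
ATLAS Collaboration, JHEP 07 (2023) 166.
\bibitem{CMS} CMS Collaboration, Phys. Rev. D108 (2023) 072004,
arXiv:2305.18106.
\bibitem{BZ} J.D. Bjorken and S. Weinberg, Phys. Rev. Lett. 38 (1977) 622;
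S.M. Barr and A. Zee, Phys. Rev. Lett. 65 (1990) 21.
\bibitem{CHK} D. Chang, W.S. Hou and W.Y. Keung, Phys. Rev. D48 (1993) 217.
\bibitem{BEI} G. Blankenburg, J. Ellis and G. Isidori, Phys. Lett. B712 (2012)
386.
\bibitem{HKZ} R. Harnik, J. Kopp and J. Zupan, JHEP 03 (2013) 026,
arXiv:1209.1397.
\bibitem{MEG} MEG II Collaboration, arXiv:2504.15711.
\bibitem{FCC} P. Sriling, N. Srimanobhas, P. Uttayarat, R. Uttho and
V. Wachirapusitanand, arXiv:2605.30971.
\bibitem{tuned} K. Huitu, V. Keus, N. Koivunen and O. Lebedev,
arXiv:1603.06614; A. Crivellin, J. Heeck and D. M\"uller, arXiv:1710.04663.
\bibitem{PJSU} R. Primulando, J. Julio, N. Srimanobhas and P. Uttayarat,
Phys. Lett. B845 (2023) 138129, arXiv:2304.13757.
\bibitem{AD} N. Arkani-Hamed and S. Dimopoulos, hep-ph/9811353.
\bibitem{clock} G.F. Giudice and M. McCullough, arXiv:1610.07962, and
references therein.
\bibitem{ACFH} N. Arkani-Hamed, H.C. Cheng, J.L. Feng and L.J. Hall,
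Phys. Rev. Lett. 77 (1996) 1937.
\bibitem{Schn} J. Schnakenberg, Rev. Mod. Phys. 48 (1976) 571.
\bibitem{CT} J.M. Combes and L. Thomas, Commun. Math. Phys. 34 (1973) 251;
S. Demko, W.F. Moss and P.W. Smith, Math. Comp. 43 (1984) 491.
\bibitem{ABH} W. Altmannshofer, B. Assi, J. Brod, N. Hamer, J. Julio,
P. Uttayarat and D. Volkov, arXiv:2410.17313.
\bibitem{LEP} ALEPH, DELPHI, L3 and OPAL Collaborations and the LEP
Electroweak Working Group, Phys. Rep. 532 (2013) 119.
\end{thebibliography}

\end{document}
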